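\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\title[A short proof of completeness]{A short proof of the completeness of
compact locally symmetric Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
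Allout and Hanounah proved that compact locally symmetric Lorentz manifolds
are geodesically complete, building on the completeness theorems for constant
curvature and for Brinkmann spacetimes. We give a short proof that uses no
earlier completeness theorem for compact manifolds. It rests on a first
variation formula for the lifetime of a timelike geodesic and on two volume
computations. In particular, we recover the theorems of Carri\`ere and
Klingler without a convexity argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Lorentz manifold can have incomplete geodesics, as the Clifton--Pohl
torus shows. A transitive isometry group rules this out \cite{Mar}, but there
are incomplete compact examples that are locally homogeneous \cite{GL}.

The locally symmetric case was settled in stages. Carri\`ere \cite{Car} treated
flat manifolds and Klingler \cite{Kli} those of constant curvature. Both
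identify the universal cover with a convex domain of the model and then exclude
the proper domains. Leistner and Schliebner \cite{LS} treated pp-waves, which
include the manifolds modeled on a Cahen--Wallach space. Mehidi and Zeghib
\cite{MZ} proved completeness whenever there is a parallel lightlike vector
field, and Leistner and Munn \cite{LM} applied this to local products with a
Cahen--Wallach factor.

The last step is due to Allout and Hanounah \cite{AH}, whose proof of the
general statement is the only one we know of. For a Lorentz factor of constant
curvature, they use Frances' extension \cite{Fra} of the Carri\`ere--Klingler
method to products. When this factor is flat, a half-space remains to be
excluded. They reduce that problem to Carri\`ere's theorem by means of
Auslander's theorem on discrete subgroups, a unimodularity criterion of Zeghib,
and the Borel density theorem. For a Cahen--Wallach factor they rely on
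\cite{MZ}.

The purpose of this paper is to prove their theorem directly.

\begin{theorem}\label{main}
Let $M$ be a compact Lorentz manifold without boundary whose curvature tensor
is parallel. Then every maximal geodesic of $M$ is defined on all of $\R$.
\end{theorem}

Apart from textbook material, we use only the classification of simply
connected Lorentz symmetric spaces (Fact \ref{classification}). We need neither
the injectivity of the developing map nor any information on isometry groups
and their discrete subgroups.

\subsection{The lifetime function}
Let $\tau(v)\in(0,\infty]$ be the time for which the geodesic with unit
timelike velocity $v$ exists. In a half of Minkowski space bounded by a
lightlike hyperplane, $\tau(v)$ is the time needed to reach that hyperplane. We
show that on $M$ the function $\tau$, where finite, behaves to first order as
it does in this example (Proposition \ref{variation}).

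Suppose that $\tau$ is finite everywhere, and fix a unit timelike vector field
$\theta$. Push each point $x$ along the geodesic directed by $\theta_x$ for a
fraction $r<1$ of its lifetime. This map of $M$ has degree one, but by the
first order formula its Jacobian tends uniformly to zero as $r\to1$, which is
absurd. The same formula and Gronwall's inequality show that $\tau$ is finite
everywhere once it is finite somewhere, unless the Lorentz factor has positive
curvature. In that last case the complete geodesics single out a vector field
of non-zero constant divergence, which is again absurd.

\subsection{Relation to earlier arguments}
The idea that incompleteness produces a lightlike hyperplane is Carri\`ere's;
see also \cite{Zeg} for the analogous phenomenon for divergent isometries.
Step~1 in the proof of Proposition \ref{variation} is an infinitesimal
substitute for his discompactness argument. Controlling a geodesic by its inner
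product with a timelike field is a standard device, used for instance in
\cite{RS}. Our degree argument is a curved version of the theorem of Goldman
and Hirsch \cite{GH} that the holonomy of a compact affine manifold with
parallel volume preserves no proper affine subspace. The final contradiction by
divergence in the de Sitter case is taken from \cite{Kli,Fra}, although we
reach the vector field differently. The reduction to timelike geodesics is due
to Lafuente L\'opez \cite{Laf}, and the Cahen--Wallach part of Lemma
\ref{parallel} to Leistner and Munn \cite{LM}; we include short proofs of both.
What we add is the variation formula for $\tau$ and its use in place of
convexity.

\subsection{Other signatures}
The proof depends on the fact that the orthogonal complement of a timelike
vector is positive definite, so it gives nothing in higher signature. For
recent progress on flat manifolds of signature $(2,2)$, see \cite{DGH}.

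\section{Symmetric spaces}

\begin{notation}
Manifolds are connected, and Lorentz metrics $\la\cdot,\cdot\ra$ have signature
$(-,+,\dots,+)$. Lightlike vectors are non-zero; recall that two orthogonal
lightlike vectors are proportional. In constant curvature $\kappa$ we have
$R(a,b)c=\kappa(\la b,c\ra a-\la a,c\ra b)$. We write $R_w=R(\cdot,w)w$.
\end{notation}

Let $M$ be a locally symmetric Lorentz manifold. It is locally isometric to a
simply connected symmetric space $X$, which is geodesically complete, and its
universal cover has a locally isometric developing map $D:\tM\to X$.

\begin{fact}[Wu \cite{Wu}, Cahen--Wallach \cite{CW}]\label{classification}
We have $X=L\times Y$, where $Y$ is a Riemannian symmetric space, possibly a
point, and the \emph{Lorentz factor} $L$, of dimension $m$, is of one of the
following types.
\begin{enumerate}
\item $L$ is a Minkowski space, $m\geq1$, and $Y$ has no Euclidean factor.
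\item $L$ has constant curvature $\kappa\neq0$, and $m\geq2$.
\item $L$ is a Cahen--Wallach space, that is, $\R^2\times\R^{m-2}$ with the
metric $2\,dy_0\,dy_1+(z^{\top}Sz)\,dy_0^2+dz^{\top}dz$, where $m\geq3$ and $S$
is an invertible symmetric matrix.
\end{enumerate}
\end{fact}

\subsection{Parallel objects on $M$}

\begin{lemma}\label{parallel}
In cases (1) and (2), the distribution $TL$ induces a parallel subbundle
$\cL\subset TM$. In case (3), if $M$ is time-oriented, it has a parallel
lightlike vector field $V$.
\end{lemma}

\begin{proof}
It suffices to characterize these objects at each point of $X$ by the metric
and the curvature tensor. In case (1), $TL$ is the nullity
$\mathcal N=\{w: R(w,\cdot)=0\}$.

In case (2), $TL$ is spanned by the eigenvectors with non-zero real eigenvalue
of the operators $R(a,b)$. Indeed, these operators preserve $TL$ and $TY$ and
are skew-symmetric on the Euclidean space $TY$, while
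$R(a,b)a=\kappa\la a,b\ra a$ for lightlike $a\in TL$.

In case (3), the field $V=\partial_{y_1}$ is parallel and lightlike, and it
spans $\mathcal N\cap\mathcal N^\perp$. On $TL$, the operator $R_w$ kills $V$,
takes values in $V^\perp$, and induces $-\la w,V\ra^2S$ on $V^\perp/\R V$. On
$TY$ it is symmetric. Hence
\[
\min\{\tr(R_w^2):\la w,V\ra=1\}=\tr(S^2)>0 .
\]
Replacing $V$ by $cV$ divides this minimum by $c^4$. So the equality determines
$V$ up to sign, and the time orientation fixes the sign.
\end{proof}

\subsection{Reduction to timelike geodesics}

\begin{lemma}[\cite{Laf}]\label{timelike}
If all timelike geodesics of $M$ are complete, then $M$ is complete.
\end{lemma}

\begin{proof}
Let $c:[0,1)\to\tM$ be a geodesic. Then $D\circ c$ extends to a complete
geodesic of $X$; let $y$ be its value at time $1$. If $q\neq y$ is close to $y$
on a timelike geodesic through $y$, then $\exp_q$ maps some open set $W$ of
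timelike vectors diffeomorphically onto a neighborhood $B$ of $y$. Choose $t_0$
with $D(c([t_0,1)))\subset B$. The radial geodesic from $D(c(t_0))$ back to $q$
is timelike, so it lifts to a geodesic from $c(t_0)$ to a point $\tilde q$. The
map
\[
\sigma=\exp_{\tilde q}\circ\,(d_{\tilde q}D)^{-1}\circ(\exp_q|_W)^{-1}:B\to\tM
\]
is well defined, and it is a section of $D$ through $c(t_0)$. By uniqueness of
lifts, $c=\sigma\circ D\circ c$ on $[t_0,1)$. Hence $c$ extends past time $1$.
\end{proof}

\section{Regularity of the lifetime}\label{sec:lifetime}

In this section $M$ is a compact, oriented and time-oriented locally symmetric
Lorentz manifold. Let $U\subset TM$ be the bundle of future-directed unit
timelike vectors; it is connected. For $v\in U_x$, let
$\gamma_v:[0,\tau(v))\to M$ be the maximal forward geodesic with initial
velocity $v$, and let $P_t:T_xM\to T_{\gamma_v(t)}M$ be the parallel transport
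along it. The \emph{lifetime} $\tau:U\to(0,\infty]$ is lower semicontinuous,
because the domain of the geodesic flow is open.

The derivative of $v\mapsto\gamma_v(t)$ in a direction $\xi\in T_vU$ is a
Jacobi field along $\gamma_v$. We write it as $P_tJ_\xi(t)$ with
$J_\xi(t)\in T_xM$. Since $R$ is parallel, the Jacobi equation becomes
\begin{equation}\label{jacobi}
\ddot J_\xi+R_vJ_\xi=0,
\end{equation}
a linear equation in $T_xM$ with constant coefficients. Therefore $J_\xi(t)$
\emph{is defined for all} $t\in\R$, even beyond $\tau(v)$, and it is smooth in
$(\xi,t)\in TU\times\R$. This is the only use of local symmetry in this
section.

\subsection{The lightlike vector of an incomplete geodesic}
Fix a smooth section $\theta$ of $U$, and give $M$ the Riemannian metric
\[
|w|^2=\la w,w\ra+2\la w,\theta\ra^2 .
\]
We have $|\la w,w'\ra|\leq|w||w'|$, and by compactness
$|\nabla_w\theta|\leq K|w|$ for some constant $K$. For $v\in U_x$ and
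$0\leq t<\tau(v)$, put
\[
E(v,t)=-\la\dot\gamma_v(t),\theta\ra\geq1,
\qquad
\nu(v,t)=\frac{P_t^{-1}\theta_{\gamma_v(t)}}{E(v,t)}\in T_xM .
\]
Then
\begin{equation}\label{identities}
|\dot\gamma_v|^2=2E^2-1,\qquad \la\nu,v\ra=-1,\qquad \la\nu,\nu\ra=-E^{-2}.
\end{equation}
In particular, $\nu-v$ lies in the unit ball of the Euclidean space $v^\perp$,
whose norm we denote by $\|\cdot\|$.

\begin{lemma}\label{limit}
Suppose that $\tau(v)<\infty$. As $t\to\tau(v)$, we have $E(v,t)\to\infty$, and
$\nu(v,t)$ converges to a lightlike vector $\ell(v)$ with
$\la\ell(v),v\ra=-1$. Moreover,
\begin{equation}\label{rate}
\|\ell(v)-\nu(v,t)\|\leq\sqrt2\,K\,(\tau(v)-t).
\end{equation}
\end{lemma}

\begin{proof}
The velocity $\dot\gamma_v(t)$ eventually leaves every compact subset of $TM$,
so $E\to\infty$. We have $\dot\nu\in v^\perp$ and
$P_t\dot\nu=E^{-1}\nabla_{\dot\gamma_v}\theta-E^{-2}\dot E\,\theta$. Since
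$\nabla_{\dot\gamma_v}\theta$ is orthogonal to $\theta$,
\[
\|\dot\nu\|^2=E^{-2}|\nabla_{\dot\gamma_v}\theta|^2-E^{-4}\dot E^2\leq2K^2 .
\]
So $\nu$ has a limit satisfying \eqref{rate}, and the rest follows from
\eqref{identities}.
\end{proof}

\subsection{The first variation}

\begin{pr}\label{variation}
The lifetime $\tau:U\to(0,\infty]$ is continuous. It is of class $C^1$ on the
open set $\{\tau<\infty\}$, where
\begin{equation}\label{dtau}
d\tau(\xi)=\la J_\xi(\tau(v)),\ell(v)\ra\qquad\text{for }\xi\in T_vU.
\end{equation}
\end{pr}

\begin{proof}
Suppose that $\tau_0=\tau(v_0)$ is finite. We pass from $\gamma_{v_0}$ to the
neighboring geodesics along curves orthogonal to $\theta$.

In any chart of $U$, take a closed ball centered at $v_0$, and let
$(v_s)_{0\leq s\leq1}$ be an affinely parametrized radius of it. Regard
$E(v_s,t)$, $\nu(v_s,t)$ and $J=J_{\partial_sv_s}(t)$ as functions of $(s,t)$.
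They are smooth on
\[
\Delta=\{(s,t): 0\leq s\leq1,\ 0\leq t<\min(\tau(v_s),2\tau_0)\},
\]
which is open in $[0,1]\times[0,\infty)$. On $\Delta$, consider the
differential equation
\begin{equation}\label{ode}
t'(s)=\la J,\nu\ra(s,t(s)).
\end{equation}
To each solution we associate the curve $c(s)=\gamma_{v_s}(t(s))$ in $M$.

\smallskip
\textbf{Step 1.} \emph{There is a constant $C\geq\tau_0$, independent of the
radius and of the solution, such that}
\begin{equation}\label{bounds}
|t'|\leq C,\qquad |c'|\leq C,\qquad
\Bigl|\frac{d}{ds}\log E(v_s,t(s))\Bigr|\leq C .
\end{equation}
For $(s,t)\in\Delta$, the vectors $v_s$, $\nu$, $J$ and $\dot J$ stay in a
compact subset of $TM$ that does not depend on the radius. This follows from
\eqref{jacobi} and \eqref{identities}, and it bounds $t'$. Next,
$c'=P_t(J+t'v_s)$, so that $\la c',\theta\ra=E\,(\la J,\nu\ra-t')=0$. The two
metrics agree on $\theta^\perp$ and $P_t$ preserves the Lorentz one. Hence
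\[
|c'|^2=\la J+t'v_s,\,J+t'v_s\ra,
\]
which is bounded. Finally, the covariant derivative of $\dot\gamma_{v_s}(t(s))$
along $c$ is $P_t\dot J$, so
\[
\Bigl|\frac{d}{ds}E(v_s,t(s))\Bigr|
=\bigl|\la P_t\dot J,\theta\ra+\la\dot\gamma_{v_s},\nabla_{c'}\theta\ra\bigr|
\leq E\,\bigl(|\la\dot J,\nu\ra|+\sqrt2\,K|c'|\bigr).
\]

\smallskip
\textbf{Step 2.} \emph{Put $\delta=\tau_0/(2C)$. For $\tau_0/2<a<\tau_0$, the
solution $t_a$ with $t_a(0)=a$ exists on $[0,\delta]$.}

Otherwise its maximal interval is $[0,s_*)$ with $s_*\leq\delta$. Since
$|t_a'|\leq C$, it has a limit $t_*\in(0,2\tau_0)$ at $s_*$. By maximality
$(s_*,t_*)\notin\Delta$, that is, $\tau(v_{s_*})\leq t_*$. Consider
\[
Q=\{(s,t):0\leq s<s_*,\ 0\leq t\leq t_a(s)\}\subset\Delta .
\]
Follow the solution of \eqref{ode} backwards from a point $(s_1,t_1)\in Q$. It
cannot cross the graph of $t_a$. So it stays in the compact set
$Q\cap\{s\leq s_1\}$ until it meets $\{0\}\times[0,a]$ or $[0,1]\times\{0\}$.
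The function $E$ is bounded on these two compact segments, hence on $Q$ by
\eqref{bounds}. Every $(s_*,t)$ with $0\leq t<\tau(v_{s_*})$ is a limit of
points of $Q$, so $E(v_{s_*},\cdot)$ is bounded. This contradicts Lemma
\ref{limit}.

\smallskip
\textbf{Step 3.} \emph{Passing to the limit.}
Fix $s\in[0,\delta]$ and let $a$ increase to $\tau_0$. Then $t_a(s)$ increases
and stays below $\min(\tau(v_s),2\tau_0)$, while
\[
E(v_s,t_a(s))\geq e^{-C}E(v_0,a)\longrightarrow\infty .
\]
Since $E(v_s,\cdot)$ is continuous on $[0,\tau(v_s))$, it follows that
$\tau(v_s)$ is finite and $t_a(s)\to\tau(v_s)$. Integrating \eqref{ode} and
using dominated convergence, we obtain
\begin{equation}\label{integral}
\tau(v_s)=\tau_0+\int_0^s\bigl\la J(r,\tau(v_r)),\ell(v_r)\bigr\ra\,dr .
\end{equation}
In particular $|\tau(v_s)-\tau_0|\leq Cs$ on every radius, so $\tau$ is
continuous at $v_0$. At points where $\tau=\infty$, continuity is the same as
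lower semicontinuity. Thus $\tau$ is continuous on $U$. As $\nu(\cdot,t)$ is
continuous for each fixed $t$, \eqref{rate} now shows that $\ell$ is continuous
on $\{\tau<\infty\}$. By \eqref{integral}, the directional derivatives of
$\tau$ exist and are given by \eqref{dtau}. They are continuous, so $\tau$ is
$C^1$.
\end{proof}

The curves $c$ have length at most $C$, and the whole variation lifts to $\tM$.
Writing $\tU$ for the lift of $U$, we get the following by-product.

\begin{cor}\label{close}
Let $v_0\in\tU$ have finite lifetime, and let $v\in\tU$ be close enough to
$v_0$. Then there are times $a_k\to\tau(v_0)$ and $b_k\to\tau(v)$ such that the
Riemannian distance in $\tM$ between $\gamma_{v_0}(a_k)$ and $\gamma_v(b_k)$
stays bounded.\qed
\end{cor}

\subsection{A volume obstruction}

\begin{pr}\label{volume}
The lifetime is not finite on all of $U$.
\end{pr}

\begin{proof}
Suppose that it is. For $0\leq r<1$, define
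\[
F_r:M\to M,\qquad F_r(x)=\gamma_{\theta_x}\bigl(r\,\tau(\theta_x)\bigr).
\]
This is a $C^1$ homotopy starting at the identity, so
$\int_MF_r^*\vol=\int_M\vol$, where $\vol$ is the Lorentz volume form. We have
$d_xF_r=P_{r\tau(\theta_x)}\circ A_r$, where $A_r$ is the endomorphism of
$T_xM$ given by
\[
A_rw=J_\xi\bigl(r\,\tau(\theta_x)\bigr)+r\,d\tau(\xi)\,\theta_x,
\qquad \xi=d_x\theta(w)\in T_{\theta_x}U .
\]
Since $\vol$ is parallel, $F_r^*\vol=\det(A_r)\vol$. The formula for $A_r$
makes sense, and is continuous, for $(r,x)$ in the compact set
$[0,1]\times M$. Letting $r\to1$ gives
\[
\int_M\det(A_1)\vol=\int_M\vol>0 .
\]
But \eqref{dtau} and $\la\ell(\theta_x),\theta_x\ra=-1$ give
$\la A_1w,\ell(\theta_x)\ra=0$ for all $w$. So $\det(A_1)$ vanishes
identically, a contradiction.
\end{proof}

\section{The case of flat, anti de Sitter or Cahen--Wallach Lorentz factor}

We begin with a reduction that is also used in the next section. Let $M$ be a
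compact locally symmetric Lorentz manifold, and suppose that it is incomplete.
After passing to a finite cover, $M$ is oriented and time-oriented. By Lemma
\ref{timelike}, and after reversing the time orientation if necessary,
\emph{$\tau$ is finite somewhere}. If $L$ has constant curvature, we choose
$\theta$ tangent to $\cL$, by projecting any section of $U$ to $\cL$ and
normalizing. Since $\cL$ is parallel, $\nu$ and $\ell$ then take values in
$\cL$.

\begin{pr}\label{nonpositive}
Theorem \ref{main} holds if $L$ has constant curvature $\kappa\leq0$ or is a
Cahen--Wallach space.
\end{pr}

\begin{proof}
Suppose not, and make the reduction above. Let $(v_s)_{0\leq s\leq1}$ be any
smooth path in $U$ with $\tau(v_0)<\infty$, and put $J_s=J_{\partial_sv_s}$. We
claim that there is a constant $C$ such that
\begin{equation}\label{linear}
|\la J_s(t),\ell(v_s)\ra|\leq C(1+t)
\qquad\text{whenever }\tau(v_s)<\infty\text{ and }t\geq0 .
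\end{equation}
Note that $J_s(0)$, $\dot J_s(0)$ and $\ell(v_s)$ are bounded independently of
$s$.

\smallskip
\textbf{The case of constant curvature.} Only the $\cL$-component of $J_s$
contributes to \eqref{linear}. Let $w_s$ be the $\cL$-component of $v_s$, which
is timelike. The operator $R_{v_s}$ preserves $\cL$ and $\cL^\perp$. It kills
$w_s$, and on $\cL\cap w_s^\perp$ it is multiplication by
$\omega^2=\kappa\la w_s,w_s\ra\geq0$. By \eqref{jacobi}, the $\cL$-component of
$J_s(t)$ is a combination, with bounded coefficients, of $1$, $t$,
$\cos\omega t$ and $\omega^{-1}\sin\omega t$, the last being read as $t$ if
$\omega=0$. This gives \eqref{linear}.

\smallskip
\textbf{The Cahen--Wallach case.} Let $V$ be given by Lemma \ref{parallel}. The
function $\la\theta,V\ra$ is bounded on $M$, so
$\la\ell,V\ra=\lim E^{-1}\la\theta,V\ra=0$. Hence $\ell$ is proportional to
$V$. Since $R(\cdot,\cdot)V=0$, equation \eqref{jacobi} shows that
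$\la J_s(t),\ell(v_s)\ra$ is an affine function of $t$. This gives
\eqref{linear} again.

\smallskip
By \eqref{dtau} and \eqref{linear}, the function $\log(1+\tau(v_s))$ has
derivative bounded by $C$ wherever it is finite. It is continuous with values
in $(0,\infty]$ and finite at $s=0$, so it is finite at $s=1$. As $U$ is
connected, $\tau$ is finite on all of $U$. This contradicts Proposition
\ref{volume}.
\end{proof}

\section{The case of de Sitter Lorentz factor}

In positive curvature, Jacobi fields along timelike geodesics grow
exponentially and \eqref{linear} fails. Instead we compute $\tau$ explicitly.

\begin{pr}\label{positive}
Theorem \ref{main} holds if $L$ has constant curvature $\kappa>0$.
\end{pr}

\begin{proof}
If $m=2$, change the sign of the metric on $\cL$ and keep it on $\cL^\perp$.
The new metric is Lorentz and has the same Levi-Civita connection. Its Lorentz
factor has curvature $-\kappa$, so Proposition \ref{nonpositive} applies.

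Now let $m\geq3$. After scaling, $L$ is the quadric
$\{y\in\R^{1,m}:\la y,y\ra=1\}$. Suppose that $M$ is incomplete, make the
reduction of the previous section, and lift all objects to $\tM$. Let
$p:\tM\to L\subset\R^{1,m}$ be the first component of $D$, and write
$\bar w=dp(w)$. The map $w\mapsto\bar w$ kills $\cL_x^\perp$ and sends $\cL_x$
isometrically onto $p(x)^\perp$. For a section $W$ of $\cL$, the Gauss formula
reads
\begin{equation}\label{gauss}
d\overline{W}(w)=\overline{\nabla_wW}-\la w,W\ra\,p .
\end{equation}
For $v\in\tU_x$, write $\bar v=\mu e$ with $\mu\geq1$ and $\la e,e\ra=-1$. Then
$p(\gamma_v(t))=\cosh(\mu t)\,p(x)+\sinh(\mu t)\,e$. If $\tau(v)$ is finite,
let $q(v)\in L$ be the value of the right-hand side at $t=\tau(v)$. Fix a
connected component $O$ of the non-empty open set $\{\tau<\infty\}\subset\tU$.

\smallskip
\textbf{Step 1.} \emph{There is a lightlike vector $\lambda\in\R^{1,m}$
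orthogonal to $q(v)$ for all $v\in O$.}

For $v\in O$, Lemma \ref{limit} shows that the limit
\[
\Lambda(v)=\lim_{t\to\tau(v)}\frac{\bar\theta(\gamma_v(t))}{E(v,t)}
\]
exists: it is the parallel transport in $L$ of $\overline{\ell(v)}$ to $q(v)$
along $p\circ\gamma_v$. So $\Lambda(v)$ is lightlike and orthogonal to $q(v)$.
The map $\bar\theta$ sends $\tM$ to a sheet of $\{\la y,y\ra=-1\}$, that is, to
hyperbolic space. It is Lipschitz, since \eqref{gauss} gives
$\la d\bar\theta(w),d\bar\theta(w)\ra\leq(K^2+1)|w|^2$. Hence, for $v$ close to
$v_0\in O$ and with the times of Corollary \ref{close}, the numbers
$\la\bar\theta(\gamma_{v_0}(a_k)),\bar\theta(\gamma_v(b_k))\ra$ are bounded.
Dividing by $E(v_0,a_k)E(v,b_k)\to\infty$, we get
$\la\Lambda(v_0),\Lambda(v)\ra=0$. So the line $\R\Lambda(v)$ is locally
constant, hence constant on $O$. Let $\lambda$ span it.

\smallskip
\textbf{Step 2.} \emph{Put $u=\la p,\lambda\ra$ and $\phi=-u/\la e,\lambda\ra$.
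Then, with $\tanh\infty=1$,}
\begin{equation}\label{tanh}
\tanh(\mu\tau)=\phi\qquad\text{on }\tU .
\end{equation}
The function $\phi$ is smooth on $\tU$, because a timelike vector is never
orthogonal to a lightlike one. By Step 1, the equality \eqref{tanh} holds on
$O$. Let $\Sigma=\{\phi=1\}$, a closed set disjoint from $O$. On the boundary
of $O$ we have $\tau=\infty$, so this boundary lies in $\Sigma$ by continuity.

Now $\phi=1$ means that the lightlike vector $p+e$ is orthogonal to $\lambda$,
hence proportional to it. This is equivalent to
\[
u\neq0\quad\text{and}\quad e=\lambda/u-p .
\]
The map $v\mapsto e$ is a submersion from $\tU_x$ onto a hyperbolic space of
dimension $m-1$. So $\Sigma$ is a closed submanifold of codimension
$m-1\geq2$, possibly empty, and $\tU\setminus\Sigma$ is connected and dense.
Since $O$ is open and closed in $\tU\setminus\Sigma$, the two sets are equal,
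and \eqref{tanh} follows by continuity.

\smallskip
\textbf{Step 3.} \emph{The contradiction.}
By \eqref{tanh} we have $\phi>0$, so $u$ never vanishes. The vector
$\lambda/u-p$ is orthogonal to $p$ and has square $-1$. Thus
\[
\overline{Z}=\lambda/u-p
\]
defines a smooth unit timelike section $Z$ of $\cL$ over $\tM$. It is
future-directed, because $\la\overline{Z},e\ra=-1/\phi<0$. By Step 2, $Z_x$ is
the only vector of $\tU_x\cap\cL_x$ with infinite lifetime. This description is
invariant under deck transformations, so $Z$ descends to $M$.

We have $du(w)=u\la w,Z\ra$, hence
$d\overline{Z}(w)=-\la w,Z\ra(\overline{Z}+p)-\bar w$. By \eqref{gauss},
\[
\nabla_wZ=-\la w,Z\ra Z-w_{\cL},
\]
where $w_{\cL}$ is the $\cL$-component of $w$. Taking the trace gives
$\Div Z=1-m\neq0$. This is impossible, since $\int_M(\Div Z)\vol=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{nonpositive} and \ref{positive} cover every Lorentz factor
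listed in Fact \ref{classification}.
\end{proof}

\end{document}
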